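# Weights cannot be learned under positive dependence: optimality of the weighted Benjamini–Hochberg procedure

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Benjamini–Hochberg (BH) procedure with fixed weights controls the false discovery rate (FDR) under positive regression dependence (PRDS). Procedures that learn their weights from the $p$-values can be much more powerful, and it has been asked whether their optimality can be combined with the PRDS guarantee. We prove that it cannot. Every procedure that controls the FDR under PRDS obeys the inequalities of a weighted BH procedure whose weights do not depend on the $p$-values. This holds for any number of tests and any use of side information. With groups or covariates, it follows that fixed weights are asymptotically unbeatable among procedures with a stable number of rejections, up to the null proportion and terms of order $\alpha$. With spatial or other latent structure, the power is limited by the marginal distributions alone. For sparse Gaussian signals of size $\sqrt{2\log(m/k)}+b$, BH has power at least $\Phi(b)$, while no homogeneous structure allows more than $\Phi(b)+\alpha$. This bound is attained.

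## 1 Introduction

Hypotheses tested at large scale are seldom interchangeable, and much work aims at turning their differences into power. The relevant information takes several forms.

- **Groups.** The abundance and strength of the signal vary between known classes of hypotheses (Hu et al., 2010; Durand, 2019).
- **Covariates.** Each test comes with a variable that predicts its outcome in an unknown way (Ignatiadis et al., 2016; Lei and Fithian, 2018; Li and Barber, 2019).
- **Latent structure.** False nulls form runs or clusters, so that neighboring $p$-values are informative (Sun and Cai, 2009; Cai et al., 2022).

In each case the threshold applied to a $p$-value is adjusted according to the other $p$-values. For groups, Durand (2019) showed that such data-driven weights can asymptotically match the best weights. His procedure, ADDOW, requires weak dependence, and he proposed an extension to PRDS as a direction for further work.

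The question reaches beyond ADDOW. A main reason for trusting BH is that it remains valid under PRDS, without any knowledge of the dependence (Benjamini and Yekutieli, 2001). Fixed weights preserve this property (Blanchard and Roquain, 2008). To our knowledge, no procedure that learns its weights has been shown to preserve it while gaining comparable power.

In this paper we show that this is a limitation of the problem, and not of existing proofs. We consider all procedures, randomized or not, that control the FDR under PRDS, and we bound their power on independent data. Each of them turns out to have committed in advance to a vector of weights, whether or not weights appear in its definition. The substantial gains of adaptive methods therefore require giving up the robustness of BH.

Section 2 presents the setting, and Section 3 reviews weighting and related work. Section 4 introduces the construction behind all our bounds. The results are stated in Section 5 and discussed in Section 6. The theorems are proved in Section 7 and the corollaries in the appendix.

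## 2 Setting

### 2.1 Model

We observe $p=(p_1,\dots,p_m)\in[0,1]^m$. The sets of true and false nulls are $\mathcal H_0$ and $\mathcal H_1$. A *procedure* $R$ is a subset of $\{1,\dots,m\}$ computed measurably from $p$ and an independent random seed. It may depend arbitrarily on group labels, covariates, positions or a prior, all of which are treated as fixed.

Let $\mathcal F$ be the set of vectors $f=(f_1,\dots,f_m)$ of nonincreasing probability densities on $(0,1]$. Under $\mathbb P_f$, the $p_i$ are independent with densities $f_i$. We write $F_i$ for the c.d.f. of $f_i$, which is concave on $[0,\infty)$. Power is evaluated in two kinds of models.

**Two-group models.** Independently over $i$, hypothesis $i$ is null with probability $\pi_{i,0}=1-\pi_{i,1}$. A null $p_i$ is uniform, and a non-null one has a nonincreasing density $f_i$. The marginal density and c.d.f. of $p_i$ are
$$d_i=\pi_{i,0}+\pi_{i,1}f_i,\qquad D_i(t)=\int_0^{t\wedge1}d_i .$$
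The parameters may vary freely with $i$. When they are constant within groups, this is the model of Durand (2019), with independent $p$-values and randomly placed signals.

**Structured models.** The set $\mathcal H_1$ and the vector $f\in\mathcal F$ are drawn from an arbitrary prior, with $f_i\equiv1$ on $\mathcal H_0$. Then $p\sim\mathbb P_f$. Hidden Markov chains, random fields and planted subgraphs are examples.

### 2.2 Positive dependence

A set $\mathcal U\subset[0,1]^m$ is *increasing* if $x\in\mathcal U$ and $y\ge x$ imply $y\in\mathcal U$. The law of $p$ is *PRDS on* $\mathcal H_0$ if
$$u\mapsto\mathbb P(p\in\mathcal U\mid p_i=u)$$
is nondecreasing for every $i\in\mathcal H_0$ and every measurable increasing set $\mathcal U$.

### 2.3 Leading example

In the one-sided Gaussian model, $p_i=\bar\Phi(Z_i)$ with $\bar\Phi=1-\Phi$. The $Z_i$ are independent, with law $\mathcal N(0,1)$ on $\mathcal H_0$ and $\mathcal N(\mu,1)$ on $\mathcal H_1$, where $\mu>0$. The alternative c.d.f. $F(t)=\bar\Phi(\bar\Phi^{-1}(t)-\mu)$ is concave.

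### 2.4 Criterion

Let $V(R)=|R\cap\mathcal H_0|$ and $T(R)=|R\cap\mathcal H_1|$ count the false and true discoveries. We set $\mathrm{FDP}(R)=V(R)/(|R|\vee1)$ and $\mathrm{FDR}(R)=\mathbb E[\mathrm{FDP}(R)]$.

**Definition 2.1.** A procedure $R$ is *PRDS-valid at level* $\alpha$ if $\mathrm{FDR}(R)\le\alpha$ for every $\mathcal H_0$ and every law of $p$ that has a density, has uniform null marginals and is PRDS on $\mathcal H_0$.

Requiring a density and exactly uniform nulls only enlarges the class of procedures to which our bounds apply.

For a set $N$ of hypotheses and $f\in\mathcal F$, the expected share of $N$ among the rejections is
$$S_N(f)=\mathbb E_f\left[\frac{|R\cap N|}{|R|\vee1}\right].$$

## 3 Weighting

### 3.1 Weighting the BH procedure

A *weight vector* is a vector $w\in\mathbb R_+^m$ with $\sum_iw_i=1$. A set $A$ is *self-consistent* at level $\beta$ if $p_i\le\beta w_i|A|$ for all $i\in A$. The weighted BH procedure $\mathrm{WBH}_\beta(w)$ of Genovese et al. (2006) rejects the largest such set, which contains all the others. Uniform weights give $\mathrm{BH}_\beta$.

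For deterministic $w$, the procedure $\mathrm{WBH}_\alpha(w)$ is PRDS-valid at level $\alpha$ (Blanchard and Roquain, 2008).

### 3.2 Choosing the weights

Roquain and van de Wiel (2009) derived optimal weights for known alternatives. IHW (Ignatiadis et al., 2016) and ADDOW estimate them by maximizing the number of rejections.

Several later methods have finite-sample guarantees, but all restrict the dependence in ways that PRDS does not.

- Masking and its relatives use conditional independence of the nulls (Lei and Fithian, 2018; Zhao and Sun, 2023; Freestone et al., 2024).
- Leave-one-out weights also use independence (Ignatiadis et al., 2026).
- Cross-weighting needs independent folds (Ignatiadis and Huber, 2021).
- Conditional calibration needs a known dependence model (Fithian and Lei, 2022).

### 3.3 Recent optimality results

Nie and Wu (2023) found the optimal asymptotic power in a known two-group model, with the FDR controlled in that model only.

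Under arbitrary dependence, worst-case laws and duality have led to strong structural results. See Guo and Rao (2008) for step-up procedures and Vovk et al. (2022) for merging $p$-values. Closest to our work, Sun and Wang (2026) prove complete class theorems for FDR procedures based on e-values, in terms of weighted means and the closure principle of Xu et al. (2025).

Like these works, we obtain weights by duality. Their conclusions do not apply under PRDS, a smaller class of laws on which more procedures are valid, BH among them. The new difficulty is to find sufficiently many unfavorable laws inside this class.

## 4 New construction: imitating signals with positively dependent nulls

Think of an artefact that, with probability $\varepsilon_l$, makes the data look exactly like a sample from a signal model $f^l$. A null $p$-value must remain uniform, so its density at the origin is a budget equal to $1$. Imitating $f^l$ uses $\varepsilon_lf_i^l(0^+)$ of the budget of hypothesis $i$.

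The next lemma says that these budgets are the only obstacle. Any number of mutually exclusive artefacts can coexist in one PRDS law.

**Lemma 4.1.** *Let $N\ne\emptyset$, let $f^1,\dots,f^L\in\mathcal F$ be bounded on the coordinates in $N$, and let $\varepsilon_1,\dots,\varepsilon_L\ge0$ satisfy*
$$\sum_l\varepsilon_lf_i^l(0^+)<1\qquad\text{for all }i\in N.$$
*Then there is a law $\mathbb P$ with a density, uniform marginals on $N$, and PRDS on $N$, such that $\mathbb P\ge\sum_l\varepsilon_l\mathbb P_{f^l}$ as measures.*

Mutually exclusive events might seem to force negative dependence. They do not here, because a smaller $p_i$ makes every artefact more likely, at the expense of a single baseline state.

Suppose that $R$ is PRDS-valid at level $\alpha$. Taking $\mathcal H_0=N$ in the lemma gives $\sum_l\varepsilon_lS_N(f^l)\le\alpha$. By rescaling, for all $\varepsilon_1,\dots,\varepsilon_L\ge0$,
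$$\sum_l\varepsilon_lS_N(f^l)\;\le\;\alpha\,\max_{i\in N}\sum_l\varepsilon_lf_i^l(0^+).\tag{4.1}$$
This is the only consequence of validity used in the proofs of the theorems.

## 5 Results

### 5.1 Main results

In the three theorems below, $m$ is arbitrary and $R$ is any procedure that is PRDS-valid at level $\alpha$. The first theorem produces the weights.

**Theorem 5.1.** *For every nonempty set $N$ there is a weight vector $w^N$, supported on $N$, such that*
$$S_N(f)\le\alpha\sum_{i\in N}w_i^Nf_i(0^+)\tag{5.1}$$
*for all $f\in\mathcal F$ that are bounded on the coordinates in $N$.*

**Remark 5.1.** Weighted BH attains equality in (5.1). Let $R=\mathrm{WBH}_\alpha(w)$ with $w$ supported on $N$, and let $R_i$ be its number of rejections when $p_i$ is set to $0$. The usual leave-one-out identity gives
$$S_N(f)=\sum_{i\in N}\mathbb E_f\big[F_i(\alpha w_iR_i)/R_i\big].$$
This equals $\alpha\sum_iw_if_i(0^+)$ whenever each $F_i$ is linear on $[0,\alpha w_im]$.

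The second theorem treats groups and covariates. The order of the quantifiers matters: a single weight vector works for all models at once.

**Theorem 5.2.** *Let $\pi_*\in(0,1)$ and $\alpha_*=\alpha/\pi_*$. There is a weight vector $\omega$, depending only on $R$ and $\pi_*$, with the following property. In every two-group model with $\min_i\pi_{i,0}\ge\pi_*$, and for every $r>0$, the thresholds $\tau_i=\alpha_*\omega_ir$ satisfy*
$$\sum_{i=1}^m\Big(\mathbb P(i\in R,\ |R|\le r)-D_i(\tau_i)\Big)_+\le\alpha_*r\tag{5.2}$$
*and*
$$\mathbb E\big[T(R)\mathbf 1_{\{|R|\le r\}}\big]\le\sum_{i=1}^m\pi_{i,1}F_i(\tau_i)+\alpha_*r.\tag{5.3}$$

The $\tau_i$ are the thresholds that $\mathrm{WBH}_{\alpha_*}(\omega)$ uses when it makes $r$ rejections. Whatever $R$ learns from the data, it can outperform these thresholds on at most a fraction $\alpha_*$ of its discoveries.

The third theorem needs no lower bound on the null proportion, and applies to arbitrary structure.

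**Theorem 5.3.** *Let $\eta\in(0,1)$. There is a weight vector $w$, depending only on $R$ and $\eta$, with the following property. In every structured model and for every $\tau\in(0,1)$,*
$$\mathbb E\left[\frac{\big|\{i\in R:\ i\in\mathcal H_0\text{ or }p_i>\tau\}\big|}{|R|\vee1}\right]\le\frac{\alpha}{1-\eta}\left(1+\frac2\eta\cdot\frac{F_w(\tau)-\tau}{\tau}\right),\tag{5.4}$$
*where $F_w(\tau)=\sum_iw_i\,\mathbb P(p_i\le\tau)$.*

With $\eta=1/2$, the right-hand side is at most $8\alpha F_w(\tau)/\tau$. It involves only the marginal laws of the $p$-values.

If these marginals all equal $D$, the weights disappear. The population BH threshold at level $\alpha/\varepsilon$ solves $D(\tau)/\tau=\varepsilon/\alpha$. So at most an expected fraction $8\varepsilon$ of the discoveries of $R$ lie beyond that threshold, however strongly the signals are clustered.

### 5.2 Relation to ADDOW and IHW

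We first turn Theorem 5.2 into a comparison of procedures.

**Corollary 5.1.** *For each $m$, let $R_m$ be PRDS-valid at level $\alpha<\pi_*$, and let $\omega^{(m)}$ be given by Theorem 5.2. Fix $\alpha^+>\alpha/(\pi_*-\alpha)$. Consider any sequence of two-group models with $\min_i\pi_{i,0}\ge\pi_*$ in which $|R_m|/r_m\to1$ in probability, for some deterministic $r_m\to\infty$. Then*
$$\mathbb E\big[T(R_m)\wedge r_m\big]\le\mathbb E\big[T\big(\mathrm{WBH}_{\alpha^+}(\omega^{(m)})\big)\big]+\big(\alpha_*+o(1)\big)r_m .$$

No condition is placed on the number of groups or on the sparsity. When $r_m$ is proportional to $m$, the truncation at $r_m$ changes the left-hand side by $o(m)$. When $\pi_*$ is close to $1$, the level $\alpha^+$ can be taken close to $\alpha/(1-\alpha)$.

To measure the price of learning, take $G$ groups of size $n$ and a common concave alternative c.d.f. $F$. In the model $Q_g$, the non-null probability is $\pi_1=1-\pi_0\in(0,1)$ in group $g$, and $\pi'\in[0,\pi_1]$ in the other groups.

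**Corollary 5.2.** *For each $n$, let $R$ be PRDS-valid at level $\alpha$. Suppose that under each $Q_g$, $|R|/n\to u_g$ and $T(R)/n\to t_g$ in probability as $n\to\infty$. Then for at least one $g$,*
$$(1-\alpha)u_g\;\le\;t_g\;\le\;\pi_1F\!\left(\frac{\alpha u_g}{\pi_0G}\right)+\frac{\alpha u_g}{\pi_0}+G\pi'.\tag{5.5}$$

When $\pi'=0$, an oracle that runs BH in group $g$ alone uses the threshold $\alpha u$, without the factor $1/G$. Recovering such weights from the data is the purpose of ADDOW and IHW.

For example, take $F(t)=\sqrt t$, $\pi_0=0.9$, $\pi'=0$ and $\alpha=0.05$.

- The oracle has $u=\pi_1^2\alpha/(1-\alpha\pi_0)^2$.
- Unweighted BH makes at least $1/G$ times as many discoveries as the oracle.
- By (5.5), a PRDS-valid procedure makes at most $1.27/G$ times as many, in at least one of the $G$ models.

A small $\pi'>0$, as required by the assumptions of Durand (2019), changes these figures only slightly. The power optimality of ADDOW is thus incompatible with PRDS validity, already for two groups.

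**Remark 5.2.** The bound can also be read in the other direction. Suppose that a procedure has the oracle's limits $u$ and $t\ge(1-\alpha)u>0$ in every $Q_g$, with $\pi'=0$. Let $A$ be its worst-case FDR under PRDS. The second inequality in (5.5), applied at level $A$, gives $\liminf_{G\to\infty}A\ge\pi_0(1-\alpha)$.

### 5.3 Comparison to other existing procedures

We now turn to methods that exploit latent structure. Suppose that $|\mathcal H_1|=k\ge1$, that the non-nulls share a concave c.d.f. $F$, and that the prior is *homogeneous*:
$$\mathbb P(i\in\mathcal H_1)\le Ck/m\qquad\text{for all }i,\tag{5.6}$$
for a constant $C$. Every prior invariant under a transitive group of permutations satisfies (5.6) with $C=1$.

Theorem 5.3 then implies, for all $\tau,\eta\in(0,1)$,
$$\frac{\mathbb E[T(R)]}{k}\le F(\tau)+\frac{\alpha}{1-\eta}\left(1+\frac{2CkF(\tau)}{\eta\,m\tau}\right).\tag{5.7}$$
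This holds even if $R$ is designed with full knowledge of the prior. In the leading example, the bound is asymptotically exact.

**Corollary 5.3.** *In the Gaussian model, assume (5.6), $k\to\infty$, $k/m\to0$, and $\mu-\sqrt{2\log(m/k)}\to b\in[-\infty,\infty)$.*

1. *Every sequence of procedures that are PRDS-valid at level $\alpha$ satisfies*
$$\limsup\ \mathbb E[T(R)]/k\le\min\{1,\Phi(b)+\alpha\}.$$
2. *The BH procedure satisfies $\liminf\mathbb E[T(\mathrm{BH}_\alpha)]/k\ge\Phi(b)$.*
3. *Suppose that some estimator $\widehat S$ satisfies $|\widehat S\,\triangle\,\mathcal H_1|/k\to0$ in probability. Then the bound in part 1 is attained by a PRDS-valid procedure. Such an estimator exists when $\mathcal H_1$ is a uniformly placed arc of length $k$ on the cycle of length $m$ and $k\mu^2/\log m\to\infty$.*

The value $\Phi(b)$ is familiar from the unstructured problem under independence (Abraham et al., 2024). What is new is that, for PRDS-valid procedures, no homogeneous structure moves this boundary.

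For instance, let $\mu=1$ and let $\mathcal H_1$ be an arc of length $\lceil\log^2m\rceil$. The arc can be located almost exactly. Yet no PRDS-valid procedure has asymptotic power above $\alpha$, the power obtained by rejecting everything with probability $\alpha$.

## 6 Concluding remarks

Under PRDS, side information is useful essentially insofar as it is converted into weights before the $p$-values are seen. In this sense, weighted BH is close to the best that can be done among all procedures.

**Assumptions.** The laws of Lemma 4.1 are simple: the $p$-values are independent given one discrete latent variable, as with an unobserved batch effect. Our bounds apply to any procedure that is valid on these laws alone. They do not apply to procedures that are valid only under narrower conditions, such as known covariance or independent folds. Whether similar bounds hold for MTP$_2$ laws, or for dependence of bounded range, is not settled here.

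**Remainder terms.** A term of order $\alpha$ is unavoidable, because a procedure can always spend its error budget on unsupported guesses. Corollary 5.3 identifies this term exactly in the Gaussian case. We do not claim that the factor $1/\pi_*$ in Theorem 5.2, or the factor $2/\eta$ in Theorem 5.3, is optimal.

**Other error rates.** The proof of Theorem 5.1 uses only that the FDP is nonnegative. The theorem therefore also holds for the familywise error rate and for the false discovery exceedance, with $S_N(f)$ replaced by the corresponding error probability for the null set $N$.

## 7 Proofs of Theorems 5.1, 5.2 and 5.3

### 7.1 Proof of Lemma 4.1

A nonincreasing density on $(0,1]$ has $f_i^l(0^+)\ge1$. Hence $\varepsilon_0=1-\sum_{l\ge1}\varepsilon_l$ is positive. Define
$$f_i^0=\frac{1-\sum_{l\ge1}\varepsilon_lf_i^l}{\varepsilon_0}\quad(i\in N),\qquad f_i^0\equiv1\quad(i\notin N).$$
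Each $f_i^0$ is nonnegative, nondecreasing, and integrates to $1$.

Draw a state $l\in\{0,\dots,L\}$ with probabilities $\varepsilon_l$, and then draw independent $p_i$ with densities $f_i^l$. Let $\mathbb P$ be the law of $p$. It has a density and dominates $\sum_{l\ge1}\varepsilon_l\mathbb P_{f^l}$. For $i\in N$, the marginal density of $p_i$ is $\sum_{l\ge0}\varepsilon_lf_i^l=1$.

It remains to check PRDS. Fix $i\in N$ and a measurable increasing set $\mathcal U$. Since the marginal density of $p_i$ is $1$, the conditional probability of state $l$ given $p_i=u$ is $a_l(u)=\varepsilon_lf_i^l(u)$. Let $\psi_l(u)$ be the probability, in state $l$, that $p$ belongs to $\mathcal U$ after its $i$th coordinate is replaced by $u$. Then
$$\mathbb P(p\in\mathcal U\mid p_i=u)=\sum_{l\ge0}a_l(u)\psi_l(u).$$

We use three facts.

- Each $\psi_l$ is nondecreasing, because $\mathcal U$ is increasing.
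- For $l\ge1$, the function $a_l$ is nonincreasing.
- For $l\ge1$, we have $\psi_0\ge\psi_l$. Indeed, the coordinates are independent in every state. They are stochastically at least uniform in state $0$, and at most uniform in state $l$.

Let $u<u'$. Since $\sum_{l\ge0}a_l=1$,
$$\begin{aligned}
\sum_{l\ge0}a_l(u)\psi_l(u)&\le\psi_0(u')-\sum_{l\ge1}a_l(u)\big(\psi_0(u')-\psi_l(u')\big)\\
&\le\psi_0(u')-\sum_{l\ge1}a_l(u')\big(\psi_0(u')-\psi_l(u')\big)=\sum_{l\ge0}a_l(u')\psi_l(u').
\end{aligned}$$
Thus $\mathbb P$ is PRDS on $N$. ∎

### 7.2 Proof of Theorem 5.1

Apply the separation Lemma A.1 to the set of $f\in\mathcal F$ that are bounded on the coordinates in $N$. Take $\Gamma(f)=S_N(f)$ and $c_i(f)=\alpha f_i(0^+)$ for $i\in N$. The hypothesis of that lemma is (4.1), and its conclusion is (5.1). ∎

### 7.3 Proof of Theorem 5.2

Let $N$ be a random set that contains each $i$ independently with probability $\pi_*$. Let $w^\emptyset$ be the uniform vector, and define
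$$\omega=\mathbb E\big[w^N\big].$$
This weight vector depends only on $R$ and $\pi_*$. Every $\omega_i$ is positive, because the event $N=\{i\}$ has positive probability.

**Part 1: a family of inequalities.** Fix a two-group model with $\pi_{i,0}\ge\pi_*$, so that $d_i\ge\pi_*$. For arbitrary numbers $c_i\in[\pi_*,\infty)$, put
$$\kappa_i=\int_0^1(d_i\wedge c_i)\in[\pi_*,1],\qquad\theta_i=\pi_*/\kappa_i\in[\pi_*,1].$$
Define
$$f_i^{\mathrm{in}}=\frac{d_i\wedge c_i}{\kappa_i},\qquad f_i^{\mathrm{out}}=\frac{d_i-\theta_i(d_i\wedge c_i)}{1-\pi_*}.$$
Both are probability densities. Both are nonincreasing, since they are nondecreasing functions of $d_i$. Moreover, $\pi_*f_i^{\mathrm{in}}+(1-\pi_*)f_i^{\mathrm{out}}=d_i$.

Given $N$, draw independent $p$-values with densities $f_i^{\mathrm{in}}$ on $N$ and $f_i^{\mathrm{out}}$ elsewhere. Unconditionally, $p$ has the same law as in the two-group model, and
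$$\mathbb P(i\in N\mid p)=\theta_i\,\frac{d_i(p_i)\wedge c_i}{d_i(p_i)}.$$
Apply (5.1) conditionally on $N$; there is nothing to prove when $N=\emptyset$. Since $f_i^{\mathrm{in}}(0^+)\le\theta_ic_i/\pi_*$, averaging over $N$ gives
$$\mathbb E\left[\frac1{|R|\vee1}\sum_{i\in R}\theta_i\frac{d_i(p_i)\wedge c_i}{d_i(p_i)}\right]\le\alpha_*\sum_i\omega_i\theta_ic_i.$$

Let $x_i(u)=\mathbb P(i\in R,\ |R|\le r\mid p_i=u)$. Restricting the expectation to $\{|R|\le r\}$ and multiplying by $r$, we obtain
$$\sum_i\theta_i\int_0^1x_i\,(d_i\wedge c_i)\le\sum_i\theta_ic_i\tau_i.\tag{7.1}$$

**Part 2: proof of (5.2).** Let $b_i=\int_0^1x_id_i=\mathbb P(i\in R,\ |R|\le r)$ and $I=\{i:b_i>D_i(\tau_i)\}$.

For $i\in I$ we have $0<\tau_i<1$, and we choose $c_i=d_i(\tau_i)$. Since $0\le x_i\le1$ and $d_i$ is nonincreasing,
$$\int_0^1x_i\,(d_i\wedge c_i)\ge b_i-\int_0^1(d_i-c_i)_+=b_i-D_i(\tau_i)+c_i\tau_i.$$
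For $i\notin I$ we choose $c_i=\pi_*$, which gives $\theta_i=1$.

In (7.1), the terms $\theta_ic_i\tau_i$ with $i\in I$ cancel. What remains is
$$\sum_{i\in I}\theta_i\big(b_i-D_i(\tau_i)\big)\le\pi_*\sum_{i\notin I}\tau_i\le\alpha r.$$
As $\theta_i\ge\pi_*$, this proves (5.2).

**Part 3: proof of (5.3).** We have $\mathbb P(i\in\mathcal H_1\mid p)=\ell_i(p_i)$, where $\ell_i=1-\pi_{i,0}/d_i$ is nonincreasing with values in $[0,1]$. If $\tau_i<1$, then pointwise
$$\big(x_i-\mathbf 1_{(0,\tau_i]}\big)\big(\ell_i-\ell_i(\tau_i)\big)\le0.$$
Integrating against $d_i$ gives
$$\mathbb P(i\in R\cap\mathcal H_1,\ |R|\le r)=\int_0^1x_i\ell_id_i\le\pi_{i,1}F_i(\tau_i)+\big(b_i-D_i(\tau_i)\big)_+.$$
This bound is trivial if $\tau_i\ge1$. Summing over $i$ and using (5.2) proves (5.3). ∎

### 7.4 Proof of Theorem 5.3

Strong signals cannot be imitated by nulls, and their positions vary from one configuration to another. We therefore sample a sparse family of configurations, and declare null only the coordinates on which that family is cheap to imitate.

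**Part 1: uniform alternatives.** For $s\in(0,1]^m$, let $\mathbb P_s$ make the $p_i$ independent and uniform on $(0,s_i]$. For a pair $\sigma=(s,\tau)$ with $\tau\in(0,1)$, define
$$a_i(\sigma)=\mathbb E_s\left[\frac{\mathbf 1_{\{i\in R\}}}{|R|\vee1}\right],\qquad v(\sigma)=\sum_{i:\,s_i>\tau}a_i(\sigma),$$
$$\varepsilon(\sigma)=\frac{\tau}{1-\tau},\qquad z_i(\sigma)=\varepsilon(\sigma)\left(\frac1{s_i}-1\right),\qquad\Gamma(\sigma)=\varepsilon(\sigma)\big((1-\eta)v(\sigma)-\alpha\big).$$
Note that $z_i(\sigma)<1$ exactly when $s_i>\tau$.

Consider finitely many pairs $\sigma_l$ and numbers $y_l\ge0$ such that
$$\sum_ly_l\,\big(z_i(\sigma_l)\wedge1\big)\le\eta\qquad\text{for all }i.\tag{7.2}$$
We claim that
$$\sum_ly_l\,\Gamma(\sigma_l)\le2\alpha.\tag{7.3}$$

By repeating pairs, we may assume that $y_l\le1$. Let $\xi_l$ be independent Bernoulli variables with means $y_l$, and set
$$N=\Big\{i:\sum_l\xi_lz_i(\sigma_l)\le2\Big\}.$$
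Apply (4.1) with coefficients $\xi_l\varepsilon(\sigma_l)$. Since $\varepsilon(\sigma)/s_i=\varepsilon(\sigma)+z_i(\sigma)$, we get
$$\sum_l\xi_l\,\varepsilon(\sigma_l)\sum_{i\in N}a_i(\sigma_l)\le\alpha\Big(\sum_l\xi_l\,\varepsilon(\sigma_l)+2\Big).\tag{7.4}$$
This also holds when $N$ is empty.

Fix $l$ and $i$ with $z_i(\sigma_l)<1$. Then $i\notin N$ implies $\sum_{l'\ne l}\xi_{l'}z_i(\sigma_{l'})>1$, and hence
$$\sum_{l'\ne l}\xi_{l'}\big(z_i(\sigma_{l'})\wedge1\big)\ge1.$$
This last event is independent of $\xi_l$. By Markov's inequality and (7.2), its probability is at most $\eta$. Therefore $\mathbb E[\xi_l\mathbf 1_{\{i\in N\}}]\ge(1-\eta)y_l$.

Taking expectations in (7.4) yields
$$(1-\eta)\sum_ly_l\,\varepsilon(\sigma_l)v(\sigma_l)\le\alpha\Big(\sum_ly_l\,\varepsilon(\sigma_l)+2\Big),$$
which is (7.3).

**Part 2: the weights.** By rescaling $y$, (7.3) implies that for all finite families with $y_l\ge0$,
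$$\sum_ly_l\,\Gamma(\sigma_l)\le\frac{2\alpha}\eta\max_i\sum_ly_l\big(z_i(\sigma_l)\wedge1\big).$$
If the maximum is zero, let the scale tend to infinity. Lemma A.1 now provides a weight vector $w$ such that
$$\Gamma(\sigma)\le\frac{2\alpha}{\eta}\sum_iw_i\big(z_i(\sigma)\wedge1\big)\qquad\text{for every }\sigma.$$
We have $z_i(\sigma)\wedge1=\big(\mathbb P_s(p_i\le\tau)-\tau\big)/(1-\tau)$. Dividing by $\varepsilon(\sigma)$ gives
$$(1-\eta)\,v(s,\tau)\le\alpha+\frac{2\alpha}{\eta}\cdot\frac{\sum_iw_i\,\mathbb P_s(p_i\le\tau)-\tau}{\tau}.\tag{7.5}$$

**Part 3: general alternatives.** By Khinchine's theorem, every nonincreasing density on $(0,1]$ is a mixture of uniform densities on intervals $(0,s]$ with $s\in(0,1]$ (Feller, 1971, Section V.9). A structured model is therefore a mixture of laws $\mathbb P_s$, with $s_i=1$ on $\mathcal H_0$.

If $i\in\mathcal H_0$ or $p_i>\tau$, then $s_i>\tau$. So the left-hand side of (5.4) is at most the average of $v(s,\tau)$ over this mixture. Averaging (7.5) completes the proof. ∎

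## Appendix A: A separation lemma

**Lemma A.1.** *Let $\Sigma$ be a set, $J$ a finite nonempty set, and $\Gamma$ and $c_i$ ($i\in J$) real functions on $\Sigma$. Suppose that*
$$\sum_ly_l\,\Gamma(\sigma_l)\le\max_{i\in J}\sum_ly_l\,c_i(\sigma_l)$$
*for all finite families $\sigma_l\in\Sigma$ and $y_l\ge0$. Then there is a probability vector $w$ on $J$ such that $\Gamma(\sigma)\le\sum_iw_ic_i(\sigma)$ for all $\sigma\in\Sigma$.*

*Proof.* For a finite family $(\sigma_l)$, von Neumann's minimax theorem over probability vectors $w$ and $y$ gives
$$\min_w\max_y\sum_ly_l\Big(\Gamma(\sigma_l)-\sum_iw_ic_i(\sigma_l)\Big)=\max_y\Big(\sum_ly_l\Gamma(\sigma_l)-\max_i\sum_ly_lc_i(\sigma_l)\Big)\le0.$$
So the closed sets $\{w:\Gamma(\sigma)\le\sum_iw_ic_i(\sigma)\}$ have the finite intersection property. Since the simplex is compact, they have a common point. ∎

## Appendix B: Proofs of the corollaries

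### B.1 Proof of Corollary 5.1

Fix a small $\xi>0$. Apply Theorem 5.2 with $r=(1+\xi)r_m$, and let $A=\{i:p_i\le\tau_i\}$. Since $\mathbb E[|R_m|\mathbf 1_{\{|R_m|\le r\}}]\ge(1-o(1))r_m$, inequality (5.2) gives
$$\mathbb E|A|=\sum_iD_i(\tau_i)\ge\big(1-\alpha_*(1+\xi)-o(1)\big)r_m.$$

Let $n_0=\alpha_*r/\alpha^+$. We have $\alpha_*/\alpha^+<1-\alpha_*$. So if $\xi$ is small enough, then $n_0\le(1-\xi)\mathbb E|A|$ for large $m$. As $\operatorname{Var}|A|\le\mathbb E|A|$ and $\mathbb E|A|\to\infty$, Chebyshev's inequality gives $\mathbb P(|A|<n_0)\to0$.

When $|A|\ge n_0$, we have $\tau_i\le\alpha^+\omega_i|A|$. The set $A$ is then self-consistent at level $\alpha^+$, and so is contained in $\mathrm{WBH}_{\alpha^+}(\omega)$. Hence
$$\mathbb E\big[T(\mathrm{WBH}_{\alpha^+}(\omega))\big]\ge\mathbb E[T(A)]-n_0\,\mathbb P(|A|<n_0)=\sum_i\pi_{i,1}F_i(\tau_i)-o(r_m).$$
On the other hand, (5.3) gives
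$$\mathbb E[T(R_m)\wedge r_m]\le\sum_i\pi_{i,1}F_i(\tau_i)+\alpha_*r+r_m\,\mathbb P(|R_m|>r).$$
Combine the two bounds and let $\xi\to0$. ∎

### B.2 Proof of Corollary 5.2

Apply Theorem 5.2 with $\pi_*=\pi_0$. Along a subsequence, some fixed group $g$ has total $\omega$-weight at most $1/G$. Work under $Q_g$ with $r=n(u_g+\xi)$, where $\xi>0$.

By the concavity and monotonicity of $F$, the sum of $F(\tau_i)$ over group $g$ is at most $nF(\alpha_*r/(nG))$. The other groups contribute at most $nG\pi'$ to the sum in (5.3). Dividing (5.3) by $n$, letting $n\to\infty$ and then $\xi\to0$ gives the upper bound in (5.5).

For the lower bound, there is nothing to prove if $u_g=0$. Otherwise $\mathrm{FDP}(R)\to1-t_g/u_g$ in probability. Given $\mathcal H_0$, the $p$-values are independent, hence PRDS, so $\mathrm{FDR}(R)\le\alpha$ under $Q_g$. This gives $t_g\ge(1-\alpha)u_g$. ∎

### B.3 Proof of (5.7) and Corollary 5.3

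Let $T_>$ be the number of true discoveries with $p_i>\tau$. Since $T_>\le T(R)\le k$,
$$\frac{T_>}{k}\le\frac{V(R)+T_>}{|R|\vee1}.$$
The expected number of remaining true discoveries is at most $kF(\tau)$. By (5.6),
$$F_w(\tau)-\tau\le F(\tau)\sum_iw_i\,\mathbb P(i\in\mathcal H_1)\le CF(\tau)k/m.$$
So (5.4) implies (5.7).

**Part 1.** For every fixed $L>0$, we have $\bar\Phi^{-1}(Lk/m)=\sqrt{2\log(m/k)}+o(1)$, and therefore $F(Lk/m)\to\Phi(b)$. Take $\tau=Lk/m$ in (5.7). Let $m\to\infty$, then $L\to\infty$, then $\eta\to0$.

**Part 2.** Assume $b>-\infty$, since the claim is otherwise trivial. Fix $\beta\in(0,1)$ and set $\tau=\beta\Phi(b)k/(2m)$. The number of non-null $p$-values below $\tau$ is $k(\Phi(b)+o_{\mathbb P}(1))$.

With probability tending to one, the set $\{i:p_i\le\tau\}$ thus has at least $\Phi(b)k/2$ elements, and is self-consistent at level $\beta$ for uniform weights. Hence
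$$T(\mathrm{BH}_\beta)\ge k\big(\Phi(b)-o_{\mathbb P}(1)\big).$$
Taking $\beta=\alpha$ proves the claim. By a diagonal argument, the same bound holds for some sequence $\beta_m\to0$ with $\beta_m<\alpha$.

**Part 3.** Let $B=\mathrm{BH}_{\beta_m}$. Define $R=B\cup\widehat S$ with probability
$$x=\min\left\{1,\ (\alpha-\beta_m)\frac{|B\cup\widehat S|}{|\widehat S\setminus B|}\right\},$$
and $R=B$ otherwise. We set $x=1$ if $\widehat S\subset B$.

Averaging over this coin, the FDP of $R$ is at most $\mathrm{FDP}(B)+\alpha-\beta_m$. Since $B$ is PRDS-valid at level $\beta_m$, the procedure $R$ is PRDS-valid at level $\alpha$.

Averaging over the coin again, the number of true discoveries is at least
$$T(B)+\min\big\{|\widehat S\setminus B|,\ (\alpha-\beta_m)|\widehat S|\big\}-|\widehat S\setminus\mathcal H_1|.$$
We have $|\widehat S\setminus B|\ge k-T(B)-o_{\mathbb P}(k)$ and $|\widehat S|=k+o_{\mathbb P}(k)$. So the last display is at least $\min\{k,\ T(B)+\alpha k\}-o_{\mathbb P}(k)$. By part 2, $R$ attains the bound of part 1.

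Finally, for arcs, let $\widehat S$ maximize $\sum_{i\in S}Z_i$ over the $m$ arcs $S$ of length $k$. An arc with $j$ points outside $\mathcal H_1$ scores at least as much as $\mathcal H_1$ with probability at most $e^{-j\mu^2/4}$. For every $\varepsilon>0$, a union bound gives
$$\mathbb P\big(|\widehat S\setminus\mathcal H_1|\ge\varepsilon k\big)\le m\,e^{-\varepsilon k\mu^2/4}\longrightarrow0.\qquad∎$$
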